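# On the Breaking of Ergodicity in Finite Systems of Globally Coupled Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field equation for globally coupled tent maps has families of periodic densities whenever the reduced slope $s=(1-\epsilon)a$ lies between $1$ and $\sqrt2$. It is investigated whether this motion survives in a finite system. A volume argument, valid for every system size and coupling, shows that $p$ separated bands can persist only if $s^p\le 2(1-\epsilon)$, and that the system is mixing if $as>2$. Two-band states are constructed for every even system size in the region $(as-1)(s+1)(a-1)\le1$. The boundary of this region is shown to be the exact transition line, for two maps at every coupling and for all even sizes at weak coupling. Inside each band regime the ergodic components of the weakly coupled system are counted exactly.

*Keywords:* Coupled map lattice, Ergodicity breaking, Band merging

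## 1 Introduction

Collective motion in extended chaotic systems is usually studied by sending the system size to infinity first and following a one-site density afterwards. A finite system observed for a long time takes the limits in the opposite order, and the two procedures need not agree [1]. To compare them one has to control all system sizes, preferably at couplings that are not small. I will show that this is possible for the lattice

$$x^{(\nu)}_{n+1}=(1-\epsilon)f(x_n^{(\nu)})+\frac{\epsilon}{N}\sum_{\mu=1}^N f(x_n^{(\mu)}),\qquad f(x)=1-a|x| \tag{1}$$

on $[-1,1]^N$, $N\ge2$. Put

$$s=(1-\epsilon)a,\qquad K=\epsilon a=a-s,\qquad J=as .$$

Throughout, $1<s\le a\le2$.

Just [2] constructed a continuous family of $p$-periodic mean-field densities for $2^{1/2p}<s<2^{1/p}$, $p=2^M$, by giving slightly different weights to the $p$ chaotic bands. He concluded that this motion breaks the ergodicity of the lattice, while pointing out that the mean-field limit turns long transients into stable solutions. Kaneko [3] had observed two-band states with fixed group membership numerically. Later work concerns mostly the fluctuations and stability of the mean-field solutions [4, 5]; see the review [6].

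For finite systems the closest result I know is due to Keller [7]: coupled mixing tent maps remain mixing below a coupling bound independent of $N$. Ergodicity breaking at stronger coupling has been proved for small systems of doubling maps with discontinuous interaction [8, 9]. These results do not locate the transition in (1).

By a *state* I mean an ergodic absolutely continuous invariant probability measure of (1). The lattice is called *mixing* if it has exactly one state and this state is mixing.

**Theorem 1.** Let $k_*$ be the largest integer with $s^{k_*}\le2(1-\epsilon)$. For every $N$, almost every orbit accumulates at a configuration with at most $k_*$ distinct coordinates. If $J>2$, the lattice is mixing for every $N$.

**Theorem 2.** Let $p=2^M\ge2$ and $2^{1/2p}<s_0<2^{1/p}$. There is $\delta>0$, independent of $N$, such that for $|s-s_0|\le\delta$ and $K\le\delta$ the lattice has exactly $p^{N-1}$ states. They correspond to the assignments of the sites to the $p$ bands, up to a common cyclic shift.

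The transition itself is governed by

$$\Theta:=(as-1)(s+1)(a-1)=(J-1)(J-1+K). \tag{2}$$

**Theorem 3.**

(a) Let $\Theta\le1$ and let $N$ be even. Every splitting of the sites into two equal groups carries a state in which the groups exchange their order at each step. There are thus at least $\frac12\binom{N}{N/2}$ states, none of them mixing. If $\Theta<1$, such two-band states also exist for all sufficiently large odd $N$, with groups of size $(N\pm1)/2$.

(b) Let $\Theta>1$. The lattice is mixing if $N=2$. It is mixing for every $N$ if $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ is an absolute constant.

Section 2 reduces the problem to a few clusters and proves Theorem 1. The band states of Theorems 2 and 3(a) are constructed in section 3. Their destruction for $\Theta>1$ is the subject of section 4.

## 2 Cluster formulation

Sites with equal coordinates stay together. On a subspace with $k$ clusters of relative sizes $w_j$, eq. (1) becomes

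$$F(x)_i=\eta-s|x_i|,\qquad \eta=1-K\sum_{j=1}^k w_j|x_j| . \tag{3}$$

Thus $F(x)=\mathbf 1-A|x|$, where $|x|$ is the vector of moduli and $A=sI+K\mathbf 1w^T$. The map sends $[-1,1]^k$ into itself, and its Jacobian has modulus

$$\det A=s^{k-1}a=s^k/(1-\epsilon).$$

For the full lattice $A$ is symmetric with eigenvalues $s$ and $a$, so $F$ expands every vector by at least $s$.

A *domain* is a nonempty open connected subset $W=W_0$ of the cube. Let $W_{n+1}$ be the image of those points of $W_n$ at which no coordinate vanishes. Then $W_n\subset F^n(W)\subset\overline{W_n}$, and **each $W_n$ is again a domain**. Indeed, $\{|x|:x\in W\}$ is connected and relatively open in the closed positive orthant. A path in this set can be pushed into the open orthant by adding a small multiple of $\mathbf 1$.

The central observation is that a domain on which no two clusters merge can be folded only once per step, however large $k$ is.

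**Lemma 1.** If $k\ge2$ and $s^{k-1}a>2$, every domain has an iterate $W_n$ that meets a hyperplane $x_i=x_j$.

*Proof.* Suppose not. If $|x_i|=|x_j|$ somewhere on the open set $W_n$, this also happens at a point without vanishing coordinates, and then $W_{n+1}$ meets $x_i=x_j$. Hence the moduli are distinct on $W_n$, and by connectedness their order is constant. Only the coordinate of smallest modulus can vanish, so all others have constant sign. Therefore $F$ is at most two-to-one on $W_n$, and

$$\operatorname{vol}W_{n+1}\ge\tfrac12 s^{k-1}a\,\operatorname{vol}W_n .$$

This is impossible in a bounded cube. ∎

The intersection of $W_n$ with the hyperplane contains a domain of a system with $k-1$ clusters, to which the lemma can be applied again. So **every domain of the lattice has an iterate that meets a subspace with at most $k_*$ clusters**. Comparing expansion with folding is a familiar device for tent maps in one and two dimensions (cf. [10]). The classical one-dimensional version will be needed as well.

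**Lemma 2.** Let $g(z)=1-b|z|$ with $b>\sqrt2$. Every open interval with bounded iterates contains a point that reaches $1/(1+b)$ without passing through $0$.

*Proof.* If two consecutive iterates contain $0$, the second one contains $[0,1)$. Otherwise the length grows by at least $b^2/2$ every two steps, which contradicts boundedness. ∎

To pass from domains to measures I use Tsujii's theorem [11] (see also [12]):

> An expanding piecewise affine map of a bounded polyhedron, with finitely many polyhedral pieces, has finitely many ergodic absolutely continuous invariant probability measures. Their densities are bounded, and Lebesgue almost every point is generic for one of them.

The following consequence is obtained by a standard argument.

**Lemma 3.** Let $\mu$ be a state and $\mu(E)>0$. There are a ball $B$ and times $n_i\to\infty$ with $\operatorname{vol}(B\setminus F^{n_i}E)\to0$.

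*Proof.* Let $S$ be the union of the coordinate hyperplanes and the faces of the cube. Let $Z_n(x)$ be the set of points whose coordinates have the same signs as those of $x$ at times $0,\dots,n-1$. Suppose that

$$\operatorname{dist}(F^{n-j}x,S)>rs^{-j}\qquad(1\le j\le n). \tag{4}$$

Then $F^nZ_n(x)$ contains the ball of radius $r$ about $F^nx$. Since the density is bounded, (4) fails with probability $O(r)$, uniformly in $n$. For small $r$, the points satisfying (4) for infinitely many $n$ therefore have positive measure. They form a forward invariant set, so they have full measure.

The sets $Z_n(x)$ shrink to points. By the martingale theorem, $\operatorname{vol}(Z_n(x)\setminus E)/\operatorname{vol}Z_n(x)\to0$ for almost every $x\in E$. As $F^n$ is affine on $Z_n(x)$, the part of the above ball not covered by $F^nE$ has volume tending to zero. Choose a subsequence along which the centres converge. ∎

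The set on which the density of a state is positive is forward invariant up to null sets. By Lemma 3 it contains a ball, and hence all iterates of this ball, up to null sets. For different states these sets are essentially disjoint.

In particular, the support of every state contains a configuration with at most $k_*$ clusters. A generic orbit accumulates at every point of the support, so the first assertion of Theorem 1 follows.

**Mixing criterion.** *If $a>\sqrt2$ and every domain has an iterate that meets the diagonal, then the lattice is mixing.*

*Proof.* On the diagonal $F$ acts as $f$. By Lemma 2, every domain has an iterate containing the repelling fixed point $\mathbf 1/(1+a)$. A later iterate then contains a fixed small ball $B_0$ about this point, with $B_0\subset FB_0$.

Every state has positive density almost everywhere on $B_0$, so there is only one state $\mu$. By ergodicity $\mu(F^jB_0)\to1$, and hence $\mu(F^jB)\to1$ for every ball $B$ in the cube. Lemma 3 now gives $\mu(F^nE)\to1$ whenever $\mu(E)>0$. Thus $\mu$ is exact, and in particular mixing. ∎

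If $J>2$, then $k_*=1$ and $a>\sqrt2$. This completes the proof of Theorem 1.

## 3 Periodic Band States

### Weak coupling

Let $T(x)=1-s_0|x|$ with $2^{1/2p}<s_0\le2^{1/p}$ and $p=2^M\ge2$. The following facts are classical [13].

- $T$ permutes $p$ bands cyclically, and the return map to the band containing $0$ is a tent map of slope $s_0^p$. In particular $T^j(0)\ne0$ for $0<j<2p$.
- The bands contain a periodic orbit $o_0,\dots,o_{p-1}$ that avoids $0$. Every interval contains a point that reaches this orbit without passing through $0$ (cf. Lemma 2).
- If $s_0<2^{1/p}$, the bands have disjoint closed neighbourhoods $B_i$ with $T(B_i)\subset\operatorname{int}B_{i+1}$, indices being taken modulo $p$.

The next lemma uses growing cubes, in the spirit of [7]. Radii refer to the maximum norm.

**Lemma 4.** There are $r,\delta>0$, depending only on $s_0$, with the following property. For $|s-s_0|\le\delta$, $K\le\delta$ and arbitrary $k$ and weights, every domain has an iterate containing a cube $C_{\mathbf i}$ of radius $r$ centred at some point $(o_{i_1},\dots,o_{i_k})$.

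*Proof.* Since $s_0^{2p}>2$, we can choose $\ell$ with $s_0^{2p\ell}>2^{\ell+3}$. Put $n_0=2p\ell$. Consider a cube of radius $\varrho\le\varrho_0$, and let $\eta_n$ be the fields (3) along the orbit of its centre.

Iterate each edge of the cube with the driven maps $x\mapsto\eta_n-s|x|$. If $\varrho_0$ and $\delta$ are small, the times $n<n_0$ at which the image contains $0$ are at least $2p$ apart. There are at most $\ell$ of them. Keeping the larger piece each time, we obtain an open subinterval of radius $2^{-\ell}\varrho$ whose images avoid $0$. The images of its middle half stay at distance at least $2^{-\ell-1}\varrho$ from $0$.

On the cube, the true field differs from $\eta_n$ by at most $2^nK\varrho$. So true and driven orbits differ by at most $4^{n_0}K\varrho$ during $n_0$ steps. For small $\delta$, no coordinate vanishes during these steps on the product of the middle halves. Since $\|Av\|_\infty\ge(s-K)\|v\|_\infty$, the image of this product contains a cube of radius

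$$(s-K)^{n_0}2^{-\ell-1}\varrho\ge2\varrho .$$

Hence every domain has an iterate containing a cube of radius $\varrho_0$.

Now fix a finite $\varrho_0/2$-dense set of points that reach the periodic orbit of $T$ without passing through $0$, all within $n_1$ steps. For small $r$, our cube contains a cube of radius $2r$ whose centre has all its coordinates in this set. Note that

$$|F(x)_i-T(x_i)|\le2\delta. \tag{5}$$

If $r$ and then $\delta$ are chosen small enough, no coordinate vanishes on the smaller cube during $n_1$ steps. Its image contains a cube of radius $2r$ centred within $r$ of a point $(o_{i_1},\dots,o_{i_k})$. ∎

By Lemmas 3 and 4, every state has positive density on some $C_{\mathbf i}$. For small $\delta$ and $0\le j<p$, the image $F^jC_{\mathbf i}$ overlaps $C_{\mathbf i+j\mathbf 1}$. Different states therefore belong to different classes of $\mathbf i$ modulo a common shift, and there are at most $p^{N-1}$ states.

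If $s_0<2^{1/p}$, eq. (5) shows that $F$ maps $\prod_\nu B_{i_\nu}$ into $\prod_\nu B_{i_\nu+1}$. This yields $p^{N-1}$ disjoint closed invariant sets with nonempty interior. Each of them carries a state, which proves Theorem 2.

### Two bands at arbitrary coupling

Let $\Theta\le1$, so that $J\le2$ by (2). Split the sites into two equal groups, called *central* and *outer*, whose roles are exchanged at every step. Let $u$ and $v$ be the mean moduli in the central and the outer group, and let $r$ be the largest modulus in the central group. With $m=(u+v)/2$, the field is $\eta=1-Km$.

The condition $\Theta\le1$ says precisely that one can choose constants with

$$(s^2-1)(a-1)\le\sigma\le\rho\le\frac{s-1}{J-1},\qquad \rho>\frac{s-1}{J+1}. \tag{6}$$

Because $J\le2$, they satisfy

$$a(1+\rho)\le2,\qquad a-1+\rho\le s(2-s). \tag{7}$$

For the first inequality, $(s-1)/(J-1)\le2/a-1$ is equivalent to $(a-1)(2-J)\ge0$. The second follows from the first and from $(s-1)^2\le(a-1)(2/a-1)$.

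Consider the two conditions

- **(S)** every outer coordinate is at least $r$;
- **(G)** $r\le\rho$, or $K(a+s)m+s^2r\le a-1+\sigma$.

I claim that if both hold at two consecutive times, they hold at the next one. The three times are denoted by no prime, one prime and two primes.

*Condition (S).* An initially central site has $r'\le x'\le1$ and $x''=\eta'-sx'$. The smallest coordinate in the other group is then $\eta'-sr'$. So it suffices to show that $s-\eta'\le\eta'-sr'$, that is,

$$s+sr'+2Km'\le2 .$$

If $r'\le\rho$, then $2m'\le1+r'$ bounds the left side by $a(1+\rho)\le2$. Otherwise $a+s\ge2s$ gives

$$s(sr'+2Km')\le s^2r'+K(a+s)m'\le a-1+\sigma\le s(2-s),$$

which is again what is needed.

*Condition (G).* We have $v'=\eta-su$ and $u'\ge|\eta-sv|$. Hence

$$2m'\ge s(v-u),\qquad m'\ge1-am .$$

An initially central site obeys $x''\le1-Km'-s\eta+s^2r$. Inserting the two bounds for $m'$, and using $u\le r$, we obtain

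$$x''\le1-s+Jr,\qquad x''\le1-a+K(a+s)m+s^2r .$$

By (6), either alternative of (G) implies $x''\le\rho$.

If $r''>\rho$, the largest modulus must therefore belong to a negative coordinate, so that $r''\le s\eta-\eta'$. Together with $v''=\eta'-su'$ this gives $2m''\le s(\eta-u')$. Moreover $v'\le\eta$ gives $\eta'\ge1-K(u'+\eta)/2$. Consequently

$$K(a+s)m''+s^2r''\le as^2\eta-s^2+\tfrac12Kas\,(\eta-u').$$

Since $\eta-u'\le sv$ and $\eta+Kv/2\le1$, the right side is at most $s^2(a-1)$. By (6) this does not exceed $a-1+\sigma$, and the claim is proved.

The lattice has a period-two orbit on which

$$x_{\rm central}=-\frac{s-1}{J+1},\qquad x_{\rm outer}=\frac{s+1}{J+1}. \tag{8}$$

It satisfies (S) and $r<\rho$ strictly. Hence (S) holds forever on an open set of initial conditions. A generic point of this set yields a state in which one group lies entirely above the other, and the order is reversed at each step. Such a state is not mixing. A configuration with distinct coordinates determines its upper half, so different splittings give different states.

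If $\Theta<1$, all inequalities in (6) and (7) can be made strict. Each estimate above then ends with a positive margin independent of $N$. For groups of size $(N\pm1)/2$, the field differs from $1-Km$ by at most $1/N$, which these margins absorb for large $N$. This proves Theorem 3(a).

## 4 Stability Analysis

Let $\Theta>1$. By Theorem 1 we may assume $J\le2$. From $\Theta\le(a^2-1)^2$ we get $a>\sqrt2$. For small $\epsilon$ it follows that $(s,a)$ is close to $(\sqrt2,\sqrt2)$, and hence $k_*\le2$.

By section 2, it remains to show that every domain of a two-cluster system has an iterate meeting the diagonal. There are two cases:

- **Case I:** equal weights and arbitrary coupling.
- **Case II:** arbitrary weights and small $\epsilon$.

Suppose that no iterate of some domain $W$ meets the diagonal. I will show that the iterates cover a period-two orbit, and that an unbounded orbit emerges from it.

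### A delay equation

As in Lemma 1, one coordinate has the smaller modulus on all of $W_n$. Call it *inner* and denote its value by $z_n$. It becomes the larger coordinate at time $n+1$. The step from $n$ to $n+1$ is called *alternating* if the inner and outer coordinates exchange roles. This happens exactly when $x_1+x_2>0$ on $W_{n+1}$.

Let $\kappa$ and $\lambda$ be the products $Kw_i$ for the inner and the outer cluster at time $n$, and put $\gamma=(s+\kappa)/(s+\lambda)$. Write $y$ for the modulus of the outer coordinate. For an alternating step,

$$z_{n+1}=1-\kappa|z_n|-(s+\lambda)y ,$$

and the other coordinate takes the positive value $z_{n+1}+s(y-|z_n|)$. Apply (3) once more and eliminate $y$. The coordinate that was inner at time $n$ then has the value

$$z_{n+2}=J\gamma|z_n|-(s\gamma-1)-\lambda\bigl(|z_{n+1}|+\gamma z_{n+1}\bigr). \tag{9}$$

For the other parity of $n$, $\kappa$ and $\lambda$ are exchanged. By continuity, (9) holds on the closures of the $W_n$ as well.

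Put $z_n=(s-1)X_n$ and $X^+=\max(X,0)$. For equal weights (9) reads

$$X_{n+2}=J|X_n|-1-KX_{n+1}^+ . \tag{10}$$

If the four steps from time $n-1$ to time $n+3$ alternate, then

$$z_n=0\quad\Longrightarrow\quad z_{n+2}<0<z_{n+4}. \tag{11}$$

In case II this is clear, since $X_{n+2}=-1+O(\epsilon)$ and $X_{n+4}=J-1+O(\epsilon)$. In case I, $t=X_{n+1}\ge-1$ by (10). Then $X_{n+2}=-1-Kt^+<0$, and since $K<1$,

$$X_{n+4}=J-1+K\bigl(Jt^+-(J|t|-1)^+\bigr)\ge(J-1)(1-K)>0 .$$

**Lemma 5.** Consider a path of orbits that satisfy (11) from time $n$ on. Suppose that $z_n=0$ at one end and $z_{n+2}=0$ at the other. Then at some point of the path, $z_{n+2},z_{n+4},\dots$ are all negative.

*Proof.* Follow the path from the first end to the first zero of $z_{n+2}$. On this piece $z_{n+2}\le0$, and $z_{n+4}$ goes from positive to negative. Going back from the end of the piece to a zero of $z_{n+4}$ gives a subpath of the original kind, with $n+2$ in place of $n$. The nested subpaths have a common point, at which all the values are nonpositive. None of them vanishes, by (11). ∎

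### The iterates cover a period-two orbit

Let $O$ be the alternating period-two orbit with negative inner coordinates. In case I it is (8). In case II it is a small perturbation of (8). I claim that some $W_n$ contains a point of $O$. All later steps then alternate, because they do so along $O$.

*Case II.* Apply Lemma 4 with $s_0=\sqrt2$ and $p=2$. Some iterate contains a square of fixed radius about a point $(o_i,o_j)$. We have $i\ne j$, since the diagonal is avoided. For small $\epsilon$ this square contains a point of $O$.

*Case I.* Call $n$ a *fold time* if $z_n$ vanishes somewhere on $W_n$. The area grows by at least $J/2$ at a fold time and by $J$ otherwise. From $K\le J-1$ and (2) we get $J>1+1/\sqrt2$, so $J^4>8$. Hence there are four consecutive fold times $n-1,\dots,n+2$.

The step after a fold time alternates, because a point with $z=0$ is mapped to one with $x_1+x_2=2-ay>0$. So (11) applies at time $n$. Consider the coordinate that is inner at time $n$. At time $n+4$ it is positive on the orbit with $z_n=0$, and negative on the orbit with $z_{n+2}=0$. It therefore vanishes somewhere on $W_{n+4}$. Thus the step into time $n+4$ alternates, and $n+4$ is a fold time. By induction, all steps from time $n-1$ on alternate.

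Let $\Gamma$ be the relatively closed subset of $W_n$ on which $z_{n+2j}\le0$ for all $j\ge1$. By (11), it contains no zero of $z_n$ or $z_{n+2}$. By Lemma 5, it meets every path between two such zeros. So $\Gamma$ disconnects the planar domain $W_n$, and it must contain a continuum $Z$ with more than one point [14, Ch. IV]. On $Z$, eq. (10) becomes

$$X_{j+2}=J|X_j|-1\qquad(j=n+1,n+3,\dots), \tag{12}$$

$$X_j=-\bigl(1+X_{j+2}+KX_{j+1}^+\bigr)/J\qquad(j=n+2,n+4,\dots). \tag{13}$$

Once the sequence (12) is given, (13) has only one bounded solution. Hence $X_{n+1}$ determines $X_{n+2}$, and with it the configuration at time $n+1$. As $F$ is finite-to-one, $X_{n+1}$ is not constant on $Z$, and its values fill an interval.

By Lemma 2, applied to $-X$, one of these values reaches $-1/(J+1)$ under (12) without passing through $0$. By (13), the corresponding orbit lands on $O$. No coordinate vanishes on the way, so a point of $O$ lies in an iterate of $W$, as claimed.

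### An escaping orbit

Near $O$ the pair $(z_n,z_{n+1})$ is a system of coordinates. Every solution of (9) that tends to $O$ as $n\to-\infty$ is therefore realized by an orbit starting in an iterate of $W$. **Such a solution must be bounded.** We construct one that is not.

*Case I.* Put $L=J-1+K$, so that $\Theta>1$ means $L>1/(J-1)$. Start with $X_0=0$ and $X_1=t$, where

$$t_0:=\frac1J\le t\le t_1:=\frac{J+1+KL}{J^2}.$$

Then (10) gives

$$X_2=-1-Kt,\qquad X_3=Jt-1\ge0,\qquad X_4=L,\qquad X_5=JX_3-1-KL .$$

So $X_3=0$ at $t_0$ and $X_5=0$ at $t_1$. Furthermore $t_1<L$, because

$$L(J^2-K)>L(J^2-1)=\Theta\,(J+1)>J+1 .$$

A past for this solution is

$$X_{-1}=-\frac{1+t}{J},\qquad X_{-2}=\frac1J,\qquad X_{-3}=-\frac{L-t}{J^2},\qquad X_{-4}=-\frac{J+1}{J^2},$$

continued by $X_j=-(1+X_{j+2})/J$ for $j\le-5$. Both $X_{-3}$ and $X_{-4}$ lie in $(-1,0)$, since $L\le2(J-1)$ and $J^2>J+1$. All earlier values are then negative, satisfy (10), and converge to $-1/(J+1)$.

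Lemma 5 provides $t\in[t_0,t_1]$ for which $X_5,X_7,\dots$ are all negative. For this $t$, the even subsequence obeys $X_{j+2}=J|X_j|-1$ from $j=4$ on. It starts at $X_4=L$, beyond the repelling fixed point $1/(J-1)$, and so it diverges. This is the desired contradiction.

*Case II.* Let the heavier cluster be inner at even times, and let $\kappa,\lambda,\gamma$ refer to these times. Then $1\le\gamma\le a/s$.

In the limit $\epsilon\to0$ the construction above has $J=2$ and $[t_0,t_1]=[\frac12,\frac34]$, and

$$X_{-1}\in[-\tfrac78,-\tfrac34],\qquad X_{-2}=\tfrac12,\qquad X_{-3}\in[-\tfrac18,-\tfrac1{16}],\qquad X_{-4}=-\tfrac34 .$$

For small $\epsilon$, eq. (9) can therefore be solved backwards with the same signs, uniformly in the weights. The further backward recursion with negative signs keeps $X_j$ in $[-0.9,0)$. It is the inverse of an expanding affine map, so it converges to $O$.

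The zeros of $z_3$ and $z_5$ near $t=\frac12$ and $t=\frac34$ also persist. Lemma 5 thus gives a solution emerging from $O$ with

$$z_0=0,\qquad z_1>0,\qquad z_3\ge0,\qquad z_5,z_7,\dots<0 .$$

Put $c=s\gamma-1$ and $b=\lambda(1+\gamma)=a-s\gamma$. Since $\gamma\ge1$, eq. (9) yields

$$z_2=-c-bz_1,\qquad z_3\le\frac J\gamma z_1-\Bigl(\frac s\gamma-1\Bigr),$$

$$z_4=J\gamma(c+bz_1)-c-bz_3\ \ge\ (J\gamma-1)c+b\Bigl(\frac s\gamma-1\Bigr).$$

For even $j\ge4$ the last term in (9) is nonnegative, so $z_{j+2}\ge J\gamma|z_j|-c$. The solution therefore diverges if $z_4>c/(J\gamma-1)$. This is the case whenever

$$H(\gamma):=(s\gamma-1)\Bigl(J\gamma-1-\frac1{J\gamma-1}\Bigr)+(a-s\gamma)\Bigl(\frac s\gamma-1\Bigr)>0 .$$

Now

$$H(1)=\frac{(s-1)(\Theta-1)}{J-1}>0 .$$

At $s=a=\sqrt2$ one finds $H'(1)=(\sqrt2-1)(4-\sqrt2)>0$. For small $\epsilon$, $H$ is therefore increasing on $[1,a/s]$, and so it is positive there. We have reached a contradiction again.

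All smallness conditions were independent of the weights, and hence of $N$. The mixing criterion now gives Theorem 3(b).

## 5 Discussion

The bifurcation diagram of the finite lattice is summarized in the following table.

| Parameter range | Finite lattice |
|---|---|
| $\Theta\le1$ | two-band states for every even $N$ |
| $\Theta>1$, $as\le2$ | mixing for $N=2$, and for every $N$ if $\epsilon\le\epsilon_0$ |
| $as>2$ | mixing for every $N$ |

The line $\Theta=1$ does not depend on the system size. It starts as

$$s=\sqrt2-\tfrac14(1+2\sqrt2)\,\epsilon+O(\epsilon^2)$$

and ends at $s=1$, $a=1+1/\sqrt2$. For $\epsilon>0$ it lies strictly below the mean-field line $s=\sqrt2$ of [2]. On crossing it, an orbit through the fold overshoots the repelling fixed point of (12), and the two groups can merge.

Theorem 2 confirms the ergodicity breaking proposed in [2] at weak coupling. It does so for all band populations, not only for nearly equal ones. Theorem 1 shows that the proposal fails in a large part of the mean-field diagram. If $2(1-\epsilon)<s^p<2$, almost no orbit of any finite lattice keeps $p$ bands separated. For $\epsilon\ge1-1/\sqrt2$ this covers the whole period-$p$ region, for every $p\ge2$. For instance, the two-band states reported in [3] at $\epsilon=0.3$ and $a=1.7$ or $1.8$ have $as>2$. They are transients for every $N$.

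Several questions remain open. The constant $\epsilon_0$ has not been made explicit, and for $N\ge3$ the strip $\Theta>1$, $as\le2$ is undecided beyond it. The exact thresholds for a fixed odd $N$ and for $p\ge4$ bands have not been determined. Finally, the volume argument gives no estimate of the lifetime of the transients, and it says nothing about the stability of the periodic densities within the mean-field equation itself.
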